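# Relationships Among Standard Model Masses with One Input and with Minimal Analytic Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekanov and Kjellerstrand reproduced the six quark masses and the $W$ and $Z$ masses from two inputs, the electron mass and the CKM phase $\delta$, using a chain of relations of total analytic rank 126. We reduce both the number of inputs and the rank. The electron mass alone gives the same eight masses within the same uncertainties at rank 110, and three more relations give the Higgs, muon and $\tau$ masses. For chains with the original two inputs, we prove that the smallest possible rank is exactly 97. We also prove that one fixed two-input system of rank 136 fits every randomized spectrum of the original statistical test, once its dimensionless input is adjusted. Parameter reduction of this kind is therefore not by itself evidence of an underlying theory.

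**Keywords:** Standard Model constants, quarks, vector bosons, symbolic regression, analytic rank

## 1. Introduction

The masses of the Standard Model (SM) particles are fixed by measurement [1], and empirical relations among them have been sought for decades [2, 3]. Chekanov and Kjellerstrand made this search quantitative. They assigned each formula a complexity, called its analytic rank, and used genetic programming (GP) to look for formulas of low rank [4].

Their main result [5] is a chain that starts from $m_e$ and the CKM phase $\delta$ and generates eight masses, each from the preceding one. One version has rank 118 and is described as the simplest model obtainable by their method. When evaluated as a closed system, however, it misses $m_Z$ by more than 3 GeV. The version that reproduces all eight masses has rank 126. Since GP is stochastic, it gives no lower bound on the rank.

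Later studies of mass relations start from a symmetry or a geometric ansatz and use more inputs. Barger [6] obtains the six quark masses from the three charged-lepton masses and the electroweak scale. Ciborowski [7] obtains $m_u$ and $m_d$ from heavier quarks and the Fermi scale. We know of no improvement on the ranks of Ref. [5].

This paper gives a system with a single input, which is the fewest that dimensional analysis allows, and with a rank below both values of Ref. [5]. It then determines the simplest two-input chain exactly, and examines how much such fits can say about physics. No computer search or simulation was used. Every numerical step can be checked with a calculator.

## 2. Search strategy

We use the data of Ref. [5], which come from Ref. [1]. The inputs are $m_e=0.510998(1)$ MeV and, where needed, $\delta=1.147(26)$ or $\alpha^{-1}=137.036(1)$. The target masses and their uncertainties $\varepsilon$ are listed in Table 1.

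**Table 1.** Measured masses and the values given by the three systems of this paper, in MeV. The last three rows are discussed in Sect. 7.

| Mass | Measured $\pm\,\varepsilon$ | Eq. (1), (8) | Eq. (2) | Eq. (3) |
|---|---|---|---|---|
| $m_u$ | 2.16 ± 0.07 | 2.1163456 | 2.1852281 | 2.1163456 |
| $m_d$ | 4.70 ± 0.07 | 4.7436891 | 4.6798684 | 4.7155760 |
| $m_s$ | 93.5 ± 0.8 | 93.081739 | 93.997670 | 93.081739 |
| $m_c$ | 1273.0 ± 4.6 | 1273.5155 | 1275.0859 | 1275.9611 |
| $m_b$ | 4183 ± 7 | 4187.0305 | 4177.6819 | 4189.2166 |
| $m_t$ | 172560 ± 310 | 172820.65 | 172477.82 | 172388.12 |
| $m_W$ | 80369.2 ± 13.3 | 80359.56 | 80357.19 | 80377.55 |
| $m_Z$ | 91188.0 ± 2.0 | 91187.57 | 91189.34 | 91188.63 |
| $m_H$ | 125200 ± 110 | 125152.60 | | |
| $m_\mu$ | 105.658 ± 0.001 | 105.65767 | | |
| $m_\tau$ | 1776.93 ± 0.09 | 1776.874 | | |

The rank $r$ of a relation is the sum of the weights in Table 2 over its right-hand side, as written. The rank of a system is the sum of the ranks of its relations.

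**Table 2.** Weights defining the analytic rank [4].

| Token | Weight |
|---|---|
| physical constant (including a mass), or $\pi$ | 1 |
| integer from 1 to 10 | 2 |
| addition, subtraction | 3 |
| multiplication, division | 4 |
| square root; second, third or fourth power | 5 |
| $\exp,\ \log,\ \sin,\ \cos,\ \tan,\ \arctan$ | 6 |

A system is accepted if it meets the conditions that Ref. [5] imposes on its rank-126 solution:

1. **Dimensions.** Each right-hand side is a mass. Terms of a sum have equal dimensions, and the functions of weight 6 have dimensionless arguments.
2. **Common scale.** All masses vanish as $m_e\to0$.
3. **No bare fractions.** No relation makes one mass a rational multiple of another without involving a further constant.
4. **Closed evaluation.** Each relation uses only the inputs and masses already calculated. Every result lies within $\pm\varepsilon$ of the measured value. A dimensionless input may be set to one value within its uncertainty, common to all relations.

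We never relax the precision of Table 1. The GP runs of Ref. [4] combined at most two constants in each expression. This limit is not among the selection rules of Ref. [5], and we do not impose it.

## 3. Results

The following system has $m_e$ as its only input:

$$
\begin{aligned}
m_u&=\pi\,m_e+m_e, & r&=10,\\
m_d&=m_u+m_u+m_e, & r&=9,\\
m_s&=7\pi\,(m_u+m_u), & r&=16,\\
m_b&=m_s^2/m_u+m_s, & r&=15,\\
m_c&=(m_b-m_s-m_s)/\pi, & r&=14,\\
m_W&=\pi\,m_c\exp(3), & r&=18,\\
m_Z&=m_W+2\,(m_b+m_c)-m_s, & r&=19,\\
m_t&=m_W+m_Z+m_c, & r&=9.
\end{aligned}\tag{1}
$$

Its total rank is **110**. Conditions 1–3 hold by inspection.

To check condition 4, evaluate the relations from top to bottom with $\pi=3.14159265$ and $\exp(3)=20.0855369$. This gives the third column of Table 1, where every deviation is below $0.85\,\varepsilon$. Each calculated entry of that table is at a relative distance of at least $6\times10^{-6}$ from the ends of its allowed interval. Neither rounding nor the relative uncertainty $2\times10^{-6}$ of $m_e$ affects the conclusion.

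The first relation is taken from Ref. [5]. We do not claim the approximate equalities $m_s^2\approx m_um_b$ and $m_t\approx m_W+m_Z$ as new; see Ref. [8] for a discussion of the empirical link between the last three masses. Other individual formulas in this paper may occur in the GP library of Ref. [4]. What is new is that they form closed systems.

The 2026 Particle Data Group values, as quoted in Ref. [7], leave $m_u$ and $m_d$ unchanged. They give $m_s=92.9(7)$, $m_c=1272.9(4.5)$, $m_b=4186(6)$ and $m_t=172600(270)$ MeV. Equation (1) agrees with all six within these uncertainties. This is not a prediction, since both sets of values were known when the system was selected.

## 4. Alternative solution

Some relations in Eq. (1) use several earlier masses. The hierarchical solutions of Ref. [5] are more restricted. We call an accepted system a *chain* if it follows their order,

$$m_e\to m_u\to m_d\to m_s\to m_c\to m_b\to m_t\to m_W\to m_Z,$$

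and each relation contains only the preceding mass, $\delta$, $\pi$ and integers.

With $\delta=1.1348$, which is $0.47\,\varepsilon$ below the central value, the following system is a chain:

$$
\begin{aligned}
m_u&=m_e\,(\pi+\delta), & r&=10,\\
m_d&=\pi\,m_u-m_u, & r&=10,\\
m_s&=m_d\exp(3), & r&=13,\\
m_c&=m_s\,(\pi\delta+10), & r&=16,\\
m_b&=m_c\,(\pi+\delta)-m_c, & r&=14,\\
m_t&=m_b\,\pi\,(\pi+10), & r&=16,\\
m_W&=m_t/\tan\delta, & r&=12,\\
m_Z&=m_W\,\delta, & r&=6.
\end{aligned}\tag{2}
$$

Its total rank is **97**, compared with 126 for the same inputs and structure in Ref. [5]. The relation for $m_t$ comes from Refs. [4, 5]. The values in Table 1 follow by successive multiplication, using $\tan1.1348=2.14638943$.

As in Ref. [5], $\delta$ must be set much more finely than it is measured. This chain is specific to the data of Table 1: it differs from the 2026 values of $m_s$ and $m_b$ by $1.6\,\varepsilon$ and $1.4\,\varepsilon$.

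The phase can also be removed without giving up the chain structure:

$$
\begin{aligned}
m_u&=\pi\,m_e+m_e, & r&=10,\\
m_d&=7\,m_u/\pi, & r&=12,\\
m_s&=\pi^2\,(m_d+m_d), & r&=15,\\
m_c&=m_s\,(5\pi-2), & r&=17,\\
m_b&=m_c\,(\pi+\pi-3), & r&=15,\\
m_t&=6\,m_b\,(10-\pi), & r&=17,\\
m_W&=m_t/(1+\log\pi), & r&=17,\\
m_Z&=m_W\arctan(1+\log\pi), & r&=23.
\end{aligned}\tag{3}
$$

Here $1+\log\pi=2.14472989$, and its arctangent is $1.13450383$. The total rank is 126, equal to that of Ref. [5] with one input fewer. The quark masses of Eq. (3) also agree with the 2026 values.

## 5. Minimality test

**Theorem 1.** *For the data of Table 1 and any $\delta\in[1.121,1.173]$, every chain has rank at least 97. Hence Eq. (2) is a simplest chain.*

We first find the allowed range of each mass ratio. We then list the expressions of low rank and compare them with these ranges.

### 5.1. Allowed ratios

By condition 1, each relation of a chain multiplies the preceding mass $x$ by a dimensionless coefficient $\rho$. Define the *size* of a nonzero $\rho$ as $\max(|\rho|,1/|\rho|)$. Dividing the ends of the intervals in Table 1 shows that the size in the relation for $m_i$ lies in $J_i$, where

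$$
\begin{aligned}
J_u&=[4.09,\,4.37], & J_d&=[2.07,\,2.29],\\
J_s&=[19.4,\,20.4], & J_c&=[13.45,\,13.79],\\
J_b&=[3.268,\,3.304], & J_t&=[41.1,\,41.4],\\
J_W&=[2.1428,\,2.152], & J_Z&=[1.1344,\,1.1349].
\end{aligned}\tag{4}
$$

We write $r_i$ for the rank of that relation and $\rho_i$ for its coefficient.

Suppose an expression contains $n_+$ additive operations, $n_\times$ multiplicative operations (products, quotients, roots and powers), $n_f$ functions of weight 6, and $n_I$ integers. An expression tree has one more leaf than it has binary operations, so

$$r=1+4n_++5n_\times+6n_f+n_I. \tag{5}$$

Thus $r\le15$ allows at most three operations.

Such an expression must contain a product or a quotient. Otherwise condition 1 forces every leaf to be $x$. There are at most two powers or roots, and they must be a square and a square root that cancel. The coefficient is then an integer, contrary to condition 3.

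Below, $p,q,q'\in\{\pi,\delta\}$, $n\in\{1,\dots,10\}$, $k\in\{\tfrac12,2,3,4\}$, and $f$ is a function of weight 6. Overall signs are ignored.

### 5.2. Ranks up to 13

By Eq. (5), these expressions consist of one product or quotient and at most one further operation.

- With no further operation, $\rho=p^{\pm1}$.
- An additive operation gives $(p\pm q)^{\pm1}$, $2p^{\pm1}$ or $1\pm p^{\pm1}$ at rank 10, and $(n\pm p)^{\pm1}$ at rank 11.
- A multiplicative operation gives a monomial $w\in\{p^{\pm1}q^{\pm1},\,p^{\pm k}\}$ at rank 11, and $n^{\pm1}p^{\pm1}$ or $n^{\pm1/2}$ at rank 12.
- A function gives $f(p)^{\pm1}$ at rank 12 and $f(n)^{\pm1}$ at rank 13.

All other choices of leaves are excluded by condition 3. Table 3 gives the sizes.

**Table 3.** Sizes of the coefficients of rank at most 13, for $\delta\in[1.121,1.173]$. Intervals are rounded outward.

| $r$ | Coefficients | Sizes, in the same order |
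|---|---|---|
| 6 | $\pi;\ \delta$ | 3.142; [1.121, 1.173] |
| 10 | $2\pi;\ \pi+1;\ \pi-1$ | 6.28; 4.142; 2.1416 |
| 10 | $2/\pi;\ 1+1/\pi;\ 1-1/\pi$ | 1.57; 1.32; 1.47 |
| 10 | $\pi+\delta;\ \pi-\delta;\ 2\delta;\ 2/\delta$ | [4.26, 4.32]; [1.96, 2.03]; [2.24, 2.35]; [1.70, 1.79] |
| 10 | $\delta+1;\ \delta-1;\ 1+1/\delta;\ 1-1/\delta$ | [2.12, 2.18]; [5.7, 8.3]; [1.85, 1.90]; [6.7, 9.3] |
| 11 | $\pi-2;\ \pi-3;\ 4-\pi;\ 2-\delta$ | 1.1416; 7.06; 1.165; [1.137, 1.21] |
| 11 | $n\pm p$ not listed above | in [1.8, 13.15], with fractional part in [0.12, 0.18] or [0.82, 0.88] |
| 11 | $\sqrt\pi;\ \pi^2;\ \pi^3;\ \pi^4$ | 1.77; 9.87; 31.01; 97.41 |
| 11 | $1;\ \sqrt\delta;\ \delta^2,\delta^3,\delta^4;\ \pi/\delta;\ \pi\delta$ | 1; [1.05, 1.09]; [1.25, 1.90]; [2.67, 2.81]; [3.52, 3.69] |
| 12 | $n\pi$ | 3.14, 6.28, 9.42, 12.57, 15.71, 18.85, or in [21.9, 31.5] |
| 12 | $n\delta,\ n/\delta$ | below 2.7, or in [3.36, 11.8] |
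| 12 | $n/\pi,\ \sqrt n$ | below 3.19 |
| 12 | $\exp\pi;\ \exp\delta;\ \log\delta$; other $f(p)$ | 23.14; [3.06, 3.24]; [6.2, 8.8]; below 2.6 |
| 13 | $\exp n$ | 2.72, 7.39, 20.09, or above 54 |
| 13 | $\tan5;\ \tan6;\ \cos5;\ \sin6$ | 3.38; 3.44; 3.53; 3.58 |
| 13 | $\tan8;\ \cos8;\ \tan3;\ \sin3$; other $f(n)$ | 6.80; 6.87; 7.02; 7.09; below 2.5 |

Comparison with Eq. (4) gives

$$r_u,\,r_d,\,r_W\ge10,\qquad r_s\ge13,\qquad r_c,\,r_b,\,r_t\ge14. \tag{6}$$

It also shows that either $r_Z\ge12$ or $m_Z=m_W\,\delta$. In the first case the total rank is at least $30+13+42+12=97$, as required.

It remains to treat $m_Z=m_W\,\delta$, which forces $\delta\in J_Z$. Then both $1+\delta$ and $\pi-1$ lie below $J_W$, and Table 3 gives $r_W\ge12$.

### 5.3. Ranks 14 and 15

For $\delta\in J_Z$, we now find every coefficient of rank 14 or 15 that lies in $J_c$ or $J_t$. Equation (5) leaves two types of expression.

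**(a) Two additive operations, one product or quotient, and at most one integer.** A multiple of $x$ is multiplied or divided by a signed sum $S$ of dimensionless leaves. Further copies of $x$ may be added or subtracted.

- If $S$ has one leaf, then $|\rho|\le3\pi$.
- If $S$ has two leaves, then $\rho=2S^{\pm1}$ or $S^{\pm1}\pm1$. These values are below 27. Those between 13 and 14 are $\pi+10\approx13.14$, $2(10-\pi)\approx13.717$ and $2(8-\delta)\approx13.73$.
- If $S$ has three leaves, then $\rho=S^{\pm1}$ and $|S|<17$. The sums between 13 and 14 are $2\pi+7$ and $\pi+\delta+9$, both below 13.29. The reciprocals are below 4, except for $1/(\pi-\delta-2)>138$.

**(b) One additive operation, two multiplicative operations, and no integer.** We distinguish cases by the number of multiplicative operations inside the two terms of the sum.

- *Two inside.* Then $\rho=w\pm1$ or $p^{\pm1}\pm q^{\pm1}$. The only values above 13 are $\pi^3\pm1$ and $\pi^4\pm1$.
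- *One inside.* The sum has the dimension of a leaf, so the outer operation cannot be a power or a root. If the sum is a mass, then $\rho=(1\pm p^{\pm1})q^{\pm1}$, which is at most $\pi(\pi+1)<13.02$. If it is dimensionless, then $\rho=(w\pm p)^{\pm1}$. The values above 13 are $\pi^2+\pi<13.02$, $\pi^3\pm p\in[27,35]$, $\pi^4\pm p>94$, and $1/(\delta-\sqrt\delta)\in[14.3,14.5]$.
- *None inside.* If the sum is $x+x$, then $\rho=2w$ or $|\rho|\le4$. The values above 13 are $2\pi^2\approx19.74$ and numbers above 62. If the sum is $T=p\pm q$, then $\rho=T^{\pm1}(q')^{\pm1}$ or $T^{\pm k}$. The values between 13 and 62 are $\pi(\pi+\delta)<13.44$, $(\pi-\delta)^4\approx16.2$, $(\pi+\delta)^2\approx18.3$, $2\pi^2$, $(2\delta)^4\approx26.5$ and $(2\pi)^2\approx39.48$.

None of these values lies in $J_t$, so $r_t\ge16$. Only $2(10-\pi)$ and $2(8-\delta)$ lie in $J_c$, and both have rank 15. Therefore $r_c\ge15$, and equality requires $\rho_c>13.716$.

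### 5.4. Completion of the proof

We have shown that $r_u+r_d+r_s+r_c\ge48$. Suppose equality holds. Table 3 then gives

$$\rho_u\in\{\pi+1,\ \pi+\delta\},\qquad \rho_d\in\{1+\delta,\ \pi-1,\ 2\delta\},\qquad \rho_s=\exp(3).$$

The products $(\pi+1)(1+\delta)$ and $(\pi+1)(\pi-1)$ are below 8.87. They give $m_d<4.54$ MeV, which is too small. The other four products $\rho_u\rho_d$ exceed 9.126 and give

$$m_c>0.510997\times9.126\times20.085\times13.716\ \text{MeV}>1284\ \text{MeV},$$

which is too large.

Hence the first four ranks sum to at least 49. Adding the bounds on $r_b$, $r_t$, $r_W$ and $r_Z$ gives $49+14+16+12+6=97$. ∎

The theorem concerns chains. We do not claim that 110 is minimal among one-input systems, or that 126 is minimal among chains without $\delta$.

## 6. Random sampling test

Reference [5] assessed significance with 15 pseudo-experiments. Each quark and boson mass was drawn uniformly within $\pm X\varepsilon$ of its measured value, and its relative uncertainty was kept. The factor $X$ is 20, 40, 60, 80 and 100 for $u,d,s,c,b$, and at most 180 for the heavier particles. The constants $m_e$ and $\alpha^{-1}$ were not varied.

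One property of this ensemble can be established without sampling. Consider the system

$$
\begin{aligned}
m_t&=m_e\tan\big((\alpha^{-1})^3\big), & m_W&=m_e\tan(m_t/m_e),\\
m_Z&=m_e\tan(m_W/m_e), & m_b&=m_e\tan(m_Z/m_e),\\
m_c&=m_e\tan(m_b/m_e), & m_s&=m_e\tan(m_c/m_e),\\
m_d&=m_e\tan(m_t/m_s), & m_u&=m_e\tan(m_t/m_d).
\end{aligned}\tag{7}
$$

Each relation has rank 17, so the total is 136. Conditions 1–3 hold. Piantadosi [9] showed that one finely tuned parameter can fit arbitrary data. Equation (7) realizes this idea at a low analytic rank and inside a measured error bar.

**Theorem 2.** *For every spectrum in the ensemble, there is a value $\alpha^{-1}\in[137.035,137.037]$ for which Eq. (7) reproduces all eight masses within their uncertainties.*

*Proof.* Let $\phi$ be continuous on a closed interval, with a range of length at least $2\pi$. This range contains a full branch of the tangent. For any closed mass interval, there is therefore a closed subinterval on which $m_e\tan\phi$ is continuous and has exactly that mass interval as its range.

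We apply this to the arguments in Eq. (7), regarded as functions of $\alpha^{-1}$, in the order $t,W,Z,b,c,s,d,u$. After each step, the newest mass runs over its whole allowed interval, while the earlier masses stay within theirs. It suffices to check that the range of each argument is longer than $2\pi$.

The range of $(\alpha^{-1})^3$ is longer than 112.

The central values $\bar m$ of $m_t,m_W,m_Z,m_b,m_c$ are at least 116, 77.9, 90.8, 3.48 and 0.905 GeV. Their allowed intervals, in units of $m_e$, are thus longer than 810, 50, 7.7, 22 and 12.

Finally, $\bar m_s\le141.5$ MeV and $\bar m_d\le7.5$ MeV. The ranges of $m_t/m_s$ and $m_t/m_d$ have lengths at least

$$
\frac{\bar m_t}{\bar m_s}\left(\frac{0.9982}{0.99145}-\frac{1.0018}{1.00855}\right)>11,
\qquad
\frac{\bar m_t}{\bar m_d}\left(\frac{0.9982}{0.98511}-\frac{1.0018}{1.01489}\right)>400.
$$

All eight steps can be carried out, and any point of the last subinterval has the required property. ∎

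Ranks below 126 also occur by chance. Replace the last two relations of Eq. (7) by $m_u=m_e(\pi+i)$ with $i=-1,\dots,3$, and $m_d=m_e(\pi+j)$ with $j=1,\dots,10$. The total rank is then at most $6\times17+22=124$.

A calculated value $v$ fits all central values in an interval longer than $2\varepsilon^{\rm rel}v$, where $\varepsilon^{\rm rel}$ is the relative uncertainty. These intervals are disjoint and lie inside the sampled ranges, whose widths are 2.8 MeV for $u$ and 5.6 MeV for $d$. The candidate values sum to more than 10.58 MeV and 44.15 MeV, respectively. The probability that one of these systems fits a random spectrum therefore exceeds

$$\frac{0.0648\times10.58}{2.8}\times\frac{0.0297\times44.15}{5.6}>5.7\%.$$

This does not recalculate the probability of 0.72% reported in Ref. [5], which refers to chains found by a particular search at fixed parameter values. It shows that a two-input fit of rank near 126 is unremarkable when an input can be adjusted and any earlier mass can be used.

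Equations (1) and (3) have no adjustable dimensionless input. Their formulas were nevertheless chosen after seeing the data, and we assign them no statistical significance.

## 7. The Higgs and lepton masses

Equation (1) extends to the remaining masses of Table 1 without a new input:

$$
\begin{aligned}
m_H&=m_W\tan(1), & r&=13,\\
m_\mu&=4\,m_d\sqrt{\pi^3}, & r&=22,\\
m_\tau&=m_c+5\,m_s+8\,m_d, & r&=21.
\end{aligned}\tag{8}
$$

The masses on the right are those calculated from Eq. (1). With $\tan1=1.55740772$ and $4\sqrt{\pi^3}=22.2733120$, all three results lie within the uncertainties in Table 1. Eleven masses thus follow from $m_e$ at total rank **166**.

In Ref. [5], the rank-126 chain, the relation $m_H=6m_W/(5-\delta)$ and the two lepton relations have total rank $126+17+21+20=184$. They require three inputs, $m_e$, $\delta$ and $\alpha^{-1}$, and the reported $\tau$ mass is almost $9\,\varepsilon$ too low.

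The muon relation in Eq. (8) holds at the truncated precision adopted in Ref. [5]. It does not hold at the full experimental precision of $m_\mu/m_e$.

## 8. Conclusion

Table 4 compares our results with those of Ref. [5], using the same data and the same definition of rank.

**Table 4.** Comparison of the systems.

| System | Masses | Inputs | Rank | All masses within $\pm\varepsilon$ |
|---|---|---|---|---|
| Ref. [5], ideal chain | 8 | 2 | 118 | no |
| Ref. [5], adjusted chain | 8 | 2 | 126 | yes |
| Eq. (2), chain | 8 | 2 | **97 (minimal)** | yes |
| Eq. (3), chain | 8 | **1** | 126 | yes |
| Eq. (1) | 8 | **1** | **110** | yes |
| Ref. [5], with $H,\mu,\tau$ | 11 | 3 | 184 | no |
| Eqs. (1) and (8) | 11 | **1** | **166** | yes |

The CKM phase is not needed to reproduce the masses. When it is kept, the simplest chain has rank 97. The factors $\delta\pm1$, which Ref. [5] suggested might point to a hidden symmetry, do not appear in Eq. (2) as written.

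These systems are compact numerical descriptions of the data. Like those of Ref. [5], they combine masses defined in different renormalization schemes and at different scales. Several very different systems fit the same measurements, and Theorem 2 shows that a system of comparable rank fits random spectra too. A physical interpretation would require a derivation from dynamics, or a successful prediction of data not used in choosing the formulas.
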